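\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\la}{\leftarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[The Jacobian ideal of the discriminant]{On the Jacobian ideal of the discriminant in higher dimension}
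\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian ideal of the discriminant of forms of order $d\ge3$ in $n+1$ variables. We show that $J$ is perfect exactly for binary forms, ternary cubics, ternary quartics and quaternary cubics, and we give its equivariant minimal resolution in these cases. For all $n$ and $d$ we identify the module of first syzygies of $J$ and resolve its dual. For fixed $n\ge2$ the projective dimension of $J$ is asymptotic to the number of coefficients, the largest value that Hilbert's theorem allows. We also classify all smooth projective varieties without trisecant lines whose discriminant has a perfect Jacobian ideal of height $2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $S_d$ be the space of complex forms of order $d\ge 3$ in $x_0,\dots,x_n$, and let $\F$ be the generic such form. Its $N=\binom{n+d}{n}$ coefficients generate a polynomial ring $R$. The discriminant $\Delta\in R$ has degree $\delta=(n+1)(d-1)^n$, and its partial derivatives generate the Jacobian ideal $J$. D'Andrea and Chipalkatti \cite{DC} proved that $J$ is perfect of height $2$ when $n=1$, and found its $SL_2$-equivariant minimal resolution.

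We show (Theorem \ref{thm.class}) that $J$ is perfect if and only if
\[ (n-1)(d-2)\le 2. \]
With $e=nd-2n-2$, the $SL_{n+1}$-equivariant minimal resolution is then
\begin{equation}\label{res.forms}
\begin{aligned}
0\la R/J\la R&\la S_d\otimes R(1-\delta)\\
&\la \mathfrak{sl}_{n+1}\otimes R(-\delta)\,\oplus\, S_e^*\otimes R(-\delta-n)\la 0.
\end{aligned}
\end{equation}
For $n=1$ this is the resolution of \cite{DC}.

For arbitrary $n$ and $d$, the first syzygy module has the same shape, with $S_e^*\otimes R$ replaced by the dual of the order $e$ piece of the Milnor algebra of $\F$ (Theorem \ref{thm.syz}). This gives the whole resolution for ternary quintics and quinary cubics, the first two imperfect cases. As $d$ grows the ideal becomes, to first order, as far from perfect as it can be. For fixed $n\ge2$ we prove (Theorem \ref{thm.depth}) that
\[ \pd_R\,(R/J)=N-O\big(d^{\,n-\frac1{2n}}\big)=(1-o(1))\,N. \]

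\subsection{}\label{sec.list}
The question of perfection can be asked for any smooth projective variety $X$ of dimension $n\ge 1$, embedded by a space of sections $W\subseteq H^0(X,L)$. Now $R=\operatorname{Sym}W^*$, and $\Delta$ is the equation of the dual variety. To say that $J$ is perfect of height $2$ is to say that $\{\Delta=0\}$ is a free divisor in the sense of Saito \cite{Saito}.

We answer the question when $X$ has \emph{no trisecants}, that is, when every line meets $X$ in a scheme of length at most $2$. This class contains every smooth projective variety embedded by a product of two very ample line bundles. Our main result (Theorem \ref{thm.class}) is that $J$ is perfect of height $2$ exactly when $W=H^0(X,L)$ and $(X,L)$ is one of the following:
\begin{enumerate}
\item[(i)] $(\P^1,\O(d))$ with $d\ge3$, or $(\P^2,\O(3))$, $(\P^2,\O(4))$, $(\P^3,\O(3))$;
\item[(ii)] a quadric of dimension $n\ge3$, with $L=\O(2)$;
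\item[(iii)] $(\P^1\times\P^1,\O(3,3))$;
\item[(iv)] the bundle $\P(\E)$ over $\P^1$, where $\E=\O^{n-r}\oplus\O(1)^r$, $n\ge2$ and $0\le r<n$, with $L=\O_{\P(\E)}(2)\otimes\O_{\P^1}(b)$ and $b\ge2$.
\end{enumerate}
We give the minimal resolution in every case.

\subsection{}
As in \cite{DC}, the starting point is the Cayley method \cite{GKZ}, which we use in Weyman's formulation \cite{Weyman}. In \S\ref{sec.crit} we show that the vanishing which makes this method resolve $J$ is also \emph{necessary} for perfection. Riemann--Roch then shows that $2K_X+(n-1)L$ cannot be nef, and Mori theory leaves three kinds of varieties. These are examined in \S\ref{sec.ex}. Sections \ref{sec.syz} and \ref{sec.depth} return to forms and deal with the imperfect cases.

\subsection{}
The closest earlier work, besides \cite{DC}, is that of Benedetti, Faenzi and Marchesi. In \cite{BFM1} they compute logarithmic derivations of dual varieties by pushing forward from the conormal variety, and apply this to adjoint varieties. The set-up of \S\ref{sec.weyman} and Lemma \ref{lem.E}(1) follows the same idea. In \cite{BFM2} they prove freeness for the discriminants of a class of polar representations. Within our list, this covers binary quartics, ternary cubics, forms of bidegree $(2,2)$ and the family (ii). It does not cover ternary quartics or quaternary cubics, whose rings of invariants are not polynomial.

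The square matrices in case (i) are classical determinantal formulae for the resultant of the partial derivatives; see \cite[Ch.~13]{GKZ} and \cite{Jou}. Discriminants of versal deformations of isolated hypersurface singularities are free \cite{Saito}; for other free discriminants and their connection with dual varieties see \cite{BEB}. The versality of the family of all forms was studied through the Milnor algebra by du Plessis and Wall \cite{dPW}.

\subsection{}
Two questions are not settled here. We do not find the higher Betti numbers, or the exact projective dimension, when $(n-1)(d-2)\ge4$. Nor do we classify varieties that have trisecants. The list must be longer there, since the dual of the Grassmannian $G(3,9)$ is free \cite{BFM2}.

\section{Preliminaries}

Throughout, $X\subset\P(W^*)$ is smooth, connected, of dimension $n\ge1$ and without trisecants. In particular it contains no line. We put $N=\dim W$ and $K=K_X$, and we write $(-)^\vee$ for the dual of an $R$-module.

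The embedding by a product of two very ample bundles has no trisecants. Indeed, a trisecant would lie on the corresponding Segre variety, which is cut out by quadrics. It would then be contracted by one of the two projections, whereas both projections embed $X$. This applies to all the pairs in \S\ref{sec.list}.

\subsection{The conormal variety}
Let $A$ be the Atiyah bundle of $L$. It is an extension $0\to\O\to A\to T_X\to0$, and $A^*\otimes L$ is the bundle of first jets of $L$. Let
\[ Z=\{(F,x)\in W\times X:\ F(x)=0,\ dF(x)=0\}. \]
This is a vector bundle over $X$, with total space of dimension $N-1$. It is the zero scheme of a regular section of the pullback of $A^*\otimes L$. Let $\pi:Z\to W$ be the projection and $D$ its image. The fibre $Z_F\subseteq X$ is the singular scheme of $\{F=0\}$. In local coordinates,
\begin{equation}\label{tangent}
T_{(F,x)}Z=\{(G,v):\ G(x)=0,\ \ dG(x)+\mathrm{Hess}_xF(v)=0\},
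\end{equation}
and $T_xZ_F$ is the kernel of the Hessian.

\subsection{The Cayley method}\label{sec.weyman}
For $0\le p\le n+1$ put
\[ H^q_p=H^q(X,\wedge^pA\otimes L^{1-p}). \]
By \cite[Theorems 5.1.2, 5.4.1]{Weyman}, the object $\cC=R\Gamma(Z,L)$ is represented by a minimal complex of graded free $R$-modules, whose term in homological degree $i$ is
\begin{equation}\label{weyman}
\bigoplus_{p-q=i}H^q_p\otimes R(-p).
\end{equation}
This complex is equivariant for any reductive group acting on $(X,L,W)$. We write $P=H^0(Z,L)$. Let $M\subseteq P$ be the submodule generated by $W$, and let $E=P/M$.

\subsection{Long extremal rays}\label{sec.bundle}
\begin{Lemma}\label{lem.mori}
If $2K+(n-1)L$ is not nef, then $X$ is $\P^n$, or a quadric with $n\ge3$, or a $\P^{n-1}$-bundle over a smooth curve with $n\ge2$.
\end{Lemma}
\begin{proof}
By the cone theorem, this divisor is negative on some $K$-negative extremal ray. Every curve $C$ in the ray has $L\cdot C\ge2$, so $-K\cdot C>n-1$. The length $\ell$ of the ray is therefore at least $n$.

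The Ionescu--Wi\'sniewski inequality \cite[Theorem 1.1]{Wis} says that the dimensions of the exceptional locus and of a nontrivial fibre add up to at least $n+\ell-1\ge 2n-1$. So the contraction maps $X$ onto a point or a curve.

In the first case $X$ is Fano of Picard number one, and $-K\cdot C\ge n$ for every rational curve. Such a manifold is $\P^n$ or a quadric \cite{DH}. In the second case the same inequality gives $\ell=n$. An equidimensional elementary contraction of fibre type, with fibres of dimension $n-1$ and length $n$, is a projective bundle \cite[Theorem 1.3]{HN}.
\end{proof}

In the bundle case we write $\rho:X=\P(\E)\to X_0$, with tautological class $\xi$ (so that $\rho_*\O(\xi)=\E$) and fibre class $\eta$. If $X_0=\P^1$ we normalise $\E=\bigoplus\O(c_i)$ by $0=c_1\le\dots\le c_n$, and put $r=\sum c_i$. Then $\xi$ and $\eta$ are nef, and
\begin{equation}\label{KL}
K=-n\xi+(r-2)\eta,\qquad L=a\xi+b\eta,\qquad a,b\ge2.
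\end{equation}
The last inequalities hold because $a$ is the degree of a line in a fibre, and $b$ is the degree of the section given by $\E\to\O$.

\section{A criterion for perfection}\label{sec.crit}

\subsection{}
We begin with the fibres of $\pi$.

\begin{Lemma}\label{lem.fibres}
The variety $D$ is an irreducible hypersurface. Let $\Sigma\subseteq D$ be an irreducible subvariety of codimension $c$ in $W$. Let $F\in\Sigma$ be general, and put $f=\dim Z_F$.
\begin{enumerate}
\item If $c=1$, then $Z_F$ is a reduced point $x$, and $T_FD=\{G:G(x)=0\}$.
\item If $c=2$, then $Z_F$ is finite of length at most $2$.
\item If $f\ge1$, then $c\ge2f+2$, unless $(X,L)=(\P^n,\O(2))$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\Pi\simeq\P^{c-1}$ be the linear subspace of $\P(W^*)$ cut out by $T_F\Sigma$. For $x\in Z_F$, let $\Lambda_x$ be the embedded Zariski tangent space of $Z_F$ at $x$. Stratify $\pi^{-1}(\Sigma)$ by smooth subvarieties and apply generic smoothness. This shows that, for every $x\in Z_F$, the image of $d\pi$ at $(F,x)$ contains $T_F\Sigma$. By \eqref{tangent}, every $G$ in that image vanishes on $\Lambda_x$. Hence
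\[ \Lambda_x\subseteq\Pi\quad\text{for all }x\in Z_F. \]
For $\Sigma=D$ we have $f=c-1$, so $\Pi\subseteq X$. Since $X$ contains no line, $c=1$. This proves the first assertion and (1).

Let $c=2$. The fibre $Z_F$ is supported on the line $\Pi$, so it is finite. Since $F$ is general, the ideal of $\pi^{-1}(\Sigma)$ near $(F,x)$ is $(t^\alpha)$, where $\{t=0\}$ is a smooth divisor \'etale over $\Sigma$. Choose analytic coordinates $u_1,\dots,u_{N-2},w_1,w_2$ on $W$, centred at $F$, with $\Sigma=\{w=0\}$. Then $(u,t)$ are coordinates on $Z$. The $w_j$ are divisible by $t^\alpha$, and so are the $\partial w_j/\partial u_i$.

It follows that the $W$-valued function $\partial\pi/\partial u_i$ is constant on the scheme $Z_F=\{u=t^\alpha=0\}$. Its value is the $i$-th coordinate vector $G_i$ of $T_F\Sigma$. By \eqref{tangent}, the evaluation of $\partial\pi/\partial u_i$ at the moving point of $X$ is identically zero on $Z$. So each $G_i$ vanishes on the scheme $Z_F$. Thus $Z_F\subseteq\Pi\cap X$, which proves (2).

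For (3), let $Y$ be a reduced $f$-dimensional component of $Z_F$, and let $y\in Y$. Every line through $y$ in $\Lambda_y$ is tangent to $X$, and so does not meet $X$ again. Hence $\Lambda_y\cap Y$ is a single point of $\Pi$, and
\[ 2f\le \dim\Lambda_y+f\le c-1. \]
Suppose that $c=2f+1$. Then $Z_F$ is smooth along $Y$, and the normal bundle $\mathcal N$ of $Y$ in $\Pi$ has rank $f$. No line has contact of order $3$ with $Y$. So the second fundamental form is a nowhere vanishing section of $\mathcal N\otimes\O(2)$ on the bundle of tangent directions of $Y$. With $\zeta=c_1(\O(1))$ we get two relations,
\[ \sum_i c_i(\mathcal N)(2\zeta)^{f-i}=0,\qquad \sum_i c_i(T_Y)\,\zeta^{f-i}=0. \]
Comparing them gives $c_1(\mathcal N)\equiv2c_1(T_Y)$, that is, $-3K_Y\equiv(2f+1)L$. So $Y$ is Fano, and by Mori's theorem it contains a rational curve $C$ with $-K_Y\cdot C\le f+1$. Since $L\cdot C\ge2$, this forces $f=1$, and $Y$ is a conic.

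The Hessian of $F$ now gives an isomorphism $\mathcal N_{Y/X}\simeq\mathcal N_{Y/X}^*\otimes L$. Hence $\deg\mathcal N_{Y/X}=n-1$ and $-K\cdot Y=n+1$. So $(2K+(n-1)L)\cdot Y=-4$, and Lemma \ref{lem.mori} applies. On a quadric, or inside a fibre of a $\P^{n-1}$-bundle, $-K\cdot Y$ would be divisible by $n\ge 2$. If $Y$ dominated the base of a bundle, then \eqref{KL} would give $\xi\cdot Y=0$ and $\eta\cdot Y=1$, so that $-K\cdot Y\le2$. Both are impossible. Therefore $X=\P^n$, the curve $Y$ is a line in $\P^n$, and $L=\O(2)$.
\end{proof}

\subsection{}
Let $\Delta$ be the equation of $D$, of degree $\delta$. Regard $W\otimes R$ as the module of vector fields on $W$. The generic element $\F\in W\otimes R_1$ is the Euler field. Let $\Theta$ be the submodule of fields tangent to $D$, and let $\Syz\subseteq W\otimes R(1-\delta)$ be the module of syzygies among the partial derivatives of $\Delta$. By Euler's identity,
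\begin{equation}\label{euler}
\Theta=R\,\F\oplus\Syz(\delta-1).
\end{equation}
Thus $J$ is perfect of height $2$ if and only if $\Theta$ is free.

\begin{Lemma}\label{lem.E}
\begin{enumerate}
\item $M\simeq(W\otimes R)/\Theta\simeq(J/(\Delta))(\delta-1)$.
\item If $Z_F$ is finite, then $F\in\Supp E$ if and only if $W\to H^0(Z_F,L)$ is not surjective.
\item $\codim\Supp E\ge3$, and every associated prime of $E$ is an associated prime of $R/J$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By Lemma \ref{lem.fibres}(1), a vector field is tangent to $D$ exactly when its image in $P$ is zero. This gives (1). If $Z_F$ is finite, then $\pi$ is finite near $F$ and the fibre of $P$ at $F$ is $H^0(Z_F,L)$. This gives (2). Since $W$ separates subschemes of length $2$, the bound on the codimension follows from Lemma \ref{lem.fibres}(1) and (2).

Localise at an associated prime $\gp$ of $E$. The module $P$ is torsion-free over $R/(\Delta)$, and $R/(\Delta)$ has depth at least $2$ at $\gp$. Hence
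$0\ne H^0_\gp(E)\subseteq H^1_\gp(M)\simeq H^0_\gp(R/J)$.
\end{proof}

Suppose that $(X,L)=(\P^n,\O(2))$. If $W$ is complete, then $J$ is generated by the submaximal minors of a generic symmetric matrix, and has height $3$. If not, then $E\ne0$, so $R/J$ has an associated prime of height at least $3$. In neither case is $J$ perfect of height $2$. \emph{We exclude this pair from now on.}

\begin{Proposition}\label{prop.crit}
The ideal $J$ has height $2$. It is perfect if and only if $W=H^0(X,L)$ and
\begin{equation}\label{crit}
H^q_p=0\quad\text{whenever }q\ne p-1\text{ and }(p,q)\ne(0,0).
\end{equation}
In that case $M=P$ and $\Theta\simeq\bigoplus_{p=1}^{n+1}H^{p-1}_p\otimes R(-p)$.
\end{Proposition}
\begin{proof}
The Hessian determinant is a nonzero section of a line bundle on $Z$, and it vanishes where $F=0$. So it vanishes on a prime divisor. Let $\Sigma$ be the image of this divisor, of codimension $c\ge2$. Over $\Sigma$ we have $f\ge c-2$, so Lemma \ref{lem.fibres}(3) forces $c=2$. Near a general point of $\Sigma$, the map $Z\to D$ is finite and birational but not an isomorphism. So $D$ is singular along $\Sigma$, and $J$ has height $2$.

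If the stated conditions hold, then \eqref{weyman} has just two terms and resolves $P$. Its term in degree $0$ is $W\otimes R$. Hence $M=P$, and $\Theta$ is the other term.

Conversely, let $J$ be perfect. Then $E=0$ by Lemma \ref{lem.E}(3), so $P=M$ has projective dimension $1$. We claim that the truncation $\cC^+=\tau_{\ge1}\cC$ is zero. If not, localise at a minimal prime of its support. Let $c$ be the height of this prime and $f$ the dimension of the fibre over it. Then $\cC^+$ has cohomology of finite length, nonzero in some degree $i$ with $1\le i\le f$. By local duality, $\Ext^j(\cC^+,R)\ne0$ for $j=c-i$. By Lemma \ref{lem.fibres}(3), $j\ge f+2$. Now consider the exact sequence
\[ \Ext^{j-1}(P,R)\to\Ext^j(\cC^+,R)\to\Ext^j(\cC,R). \]
The first term vanishes because $j-1\ge2$. By Grothendieck duality the last term is the localisation of $H^{j-1}(Z,\omega_Z\otimes L^{-1})$, which vanishes because $j-1>f$. This contradiction proves the claim.

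So \eqref{weyman} is the minimal resolution of $M$. It therefore has terms only in degrees $0$ and $1$, and the term in degree $0$ is $W\otimes R$. These are the stated conditions.
\end{proof}

\begin{Corollary}\label{cor.nef}
If $J$ is perfect, then $2K+(n-1)L$ is not nef.
\end{Corollary}
\begin{proof}
Write $\Theta=\bigoplus_{i=1}^NR(-\epsilon_i)$. By the proposition $1\le\epsilon_i\le n+1$, and the Euler field has $\epsilon_i=1$. Take a general plane $\P^2\subseteq\P W$, with hyperplane class $h$. Its preimage in the projectivisation of $Z$ is a smooth curve $\Gamma\subset\P^2\times X$, and $\nu:\Gamma\to\P^2$ is finite. Since $\Gamma$ is the zero scheme of a section of $A^*\otimes L\otimes\O(h)$, adjunction gives
\[ K_\Gamma=(n-2)h+2K+(n+1)L. \]
Restricting the resolution of $P$ to the plane, we get
\[ 0\to\textstyle\bigoplus_i\O(-\epsilon_i)\to\O^N\to\nu_*L\to0. \]
Hence $h\cdot\Gamma=\sum\epsilon_i$ and $2\chi(\Gamma,L)=\sum(3\epsilon_i-\epsilon_i^2)$. On the other hand, $2\chi(\Gamma,L)=\deg_\Gamma(2L-K_\Gamma)$ by Riemann--Roch. Comparing the two expressions,
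\[ -(2K+(n-1)L)\cdot\Gamma=\sum_i\epsilon_i(n+1-\epsilon_i)\ge n>0. \qedhere \]
\end{proof}

\section{Examples and classification}\label{sec.ex}

By Corollary \ref{cor.nef} and Lemma \ref{lem.mori}, it remains to test \eqref{crit} on three kinds of varieties.

\subsection{Projective spaces}
Let $L=\O(d)$ with $d\ge3$, and put $V=S_1$. Then $A\simeq V^*\otimes\O(1)$, so
\begin{equation}\label{terms}
\wedge^pA\otimes L^{1-p}\simeq\wedge^pV^*\otimes\O(d-p(d-1)).
\end{equation}
For $p\le1$ this bundle has only $H^0$. For $p\ge2$ it has only $H^n$, which is nonzero exactly when $p(d-1)-d\ge n+1$. So \eqref{crit} holds if and only if $n(d-1)-d\le n$, that is, $(n-1)(d-2)\le2$. By Serre duality $H^n_{n+1}=S_e^*$.

\subsection{Quadrics}
Let $X\subset\P^{n+1}$ be a quadric with $n\ge3$, and let $L=\O(d)$. For $d\ge3$ the divisor $2K+(n-1)L$ is nef, so $J$ is not perfect. Let $d=2$. The bundle $A$ is the kernel of the gradient map $\O(1)^{n+2}\to\O(2)$ on $X$. So $A\simeq\Omega(2)|_X$, where $\Omega=\Omega_{\P^{n+1}}$, and there are exact sequences
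\[ 0\to\Omega^p\to\Omega^p(2)\to\wedge^pA\otimes L^{1-p}\to0. \]
The bundle $\Omega^p(2)$ has no higher cohomology, and has no sections for $p\ge2$. The only cohomology of $\Omega^p$ is $H^p(\Omega^p)=\C$. Hence \eqref{crit} holds, and $H^{p-1}_p=\C$ for $2\le p\le n+1$.

\subsection{Projective bundles}
We use the notation of \S\ref{sec.bundle}. The relative Euler sequence gives
\begin{equation}\label{atiyah}
0\to\rho^*\E^*\otimes\O(\xi)\to A\to\rho^*T_{X_0}\to0.
\end{equation}
If $X_0$ has genus $g$, then $\chi(A)=\chi(\E^*\otimes\E)+\chi(T_{X_0})=(n^2+3)(1-g)$. Condition \eqref{crit} requires $\chi(A)=h^0(A)>0$, so $g=0$.

The group $SL_2$ then acts on $(X,L)$, so $H^0(A)\to H^0(T_{\P^1})$ is surjective. Hence $H^1_1=H^1(\P^1,\E^*\otimes\E)$, which vanishes exactly when $c_n\le1$. We may therefore assume that $\E=\O^{n-r}\oplus\O(1)^r$ with $0\le r<n$. Then \eqref{crit} holds for $p=0,1$. When $X=\P^1\times\P^1$, we choose the ruling so that $a\le b$.

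By \eqref{KL},
\[ 2K+(n-1)L=((n-1)a-2n)\,\xi+((n-1)b+2r-4)\,\eta. \]
This is nef if $n\ge3$ and $a\ge3$, and also if $n=2$ and $a\ge4$. Two cases remain. In both we use that, by \eqref{atiyah}, the bundle $\wedge^pA\otimes L^{1-p}$ is an extension of
\[ A''_p=\rho^*\wedge^{p-1}\E^*\otimes\O((p-1)(\xi-L)+2\eta) \]
by
\[ A'_p=\rho^*\wedge^p\E^*\otimes\O(p\,\xi+(1-p)L). \]
We also use that $\O(-j\xi)$ has no direct images for $0<j<n$, and that the only direct image of $\O(-n\xi)$ is $R^{n-1}\rho_*\O(-n\xi)=\O(-r)$.

\emph{The case $n=2$, $a=3$.} The bundle $A'_2$ has no cohomology, so
\[ H^q_2=H^{q-1}(\P^1,\E^*(2-b-r)). \]
Thus $H^2_2=0$ if and only if $b+2r\le3$. With our conventions this means $r=0$ and $b=3$. In that case every $H^q_2$ vanishes, and $\wedge^3A\otimes L^{-2}=\O(-4,-4)$ has only $H^2$. So \eqref{crit} holds.

\emph{The case $a=2$.} The twists in $A'_p$ and $A''_p$ have degrees $2-p$ and $1-p$ on the fibres. For $p\ge2$, only $A'_2$ and $A''_{n+1}$ can have cohomology. They give
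\[ H^q_2=H^q(\P^1,(\wedge^2\E^*)(-b)),\qquad H^q_{n+1}=H^{q-n+1}(\P^1,\O(2-nb-2r)). \]
Neither bundle on $\P^1$ has sections, so \eqref{crit} holds.

\subsection{}
All the varieties that survive have $H^1(\O_X)=0$, so $H^0_1/\C=H^0(T_X)$. Together with \eqref{euler} and Proposition \ref{prop.crit}, these calculations establish the following.

\begin{Theorem}\label{thm.class}
Let $X\subset\P(W^*)$ be a smooth connected projective variety of dimension $n\ge1$ without trisecants. Then $J$ is perfect of height $2$ if and only if $W=H^0(X,L)$ and $(X,L)$ belongs to the list in \S\ref{sec.list}. In that case the minimal resolution is
\[\begin{aligned}
0\la R/J\la R&\la W\otimes R(1-\delta)\\
&\la H^0(T_X)\otimes R(-\delta)\,\oplus\,\bigoplus_{p=2}^{n+1}H^{p-1}_p\otimes R(1-\delta-p)\la0.
\end{aligned}\]
It is equivariant for every reductive group acting on $(X,L)$. For $p\ge2$, the spaces $H^{p-1}_p$ are zero except for the following:
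\begin{enumerate}
\item[(i)] $H^n_{n+1}=S_e^*$, so that the resolution is \eqref{res.forms};
\item[(ii)] $H^{p-1}_p=\C$ for $2\le p\le n+1$;
\item[(iii)] $H^2_3=H^0(\O(2,2))^*$;
\item[(iv)] $H^1_2=H^1(\P^1,(\wedge^2\E^*)(-b))$ and $H^n_{n+1}=H^1(\P^1,\O(2-nb-2r))$.\qed
\end{enumerate}
\end{Theorem}

For example, $\Theta\simeq R(-1)^9\oplus R(-3)^6$ for ternary quartics, and $\Theta\simeq R(-1)^{16}\oplus R(-4)^4$ for quaternary cubics. The degrees add up to $27$ and $32$, the degrees of the two discriminants.

\section{The first syzygies for forms of any order}\label{sec.syz}

\subsection{}
From now on $X=\P^n$ and $W=S_d$, with $d\ge3$. The partial derivatives $\F_{x_i}$ form a regular sequence in $R[x_0,\dots,x_n]$, since their zero set has codimension $n+1$. Let $B$ be the piece of order $e$ in $x$ of the quotient ring. The order $e$ strand of the Koszul complex is a linear minimal resolution of $B$, with terms
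\begin{equation}\label{koszul}
\bK_j=\wedge^jV^*\otimes S_{e-j(d-1)}\otimes R(-j).
\end{equation}
Here $S_i=0$ for $i<0$.

\begin{Theorem}\label{thm.syz}
For all $n\ge1$ and $d\ge3$ there is an $SL_{n+1}$-equivariant isomorphism
\[ \Syz\simeq\mathfrak{sl}_{n+1}\otimes R(-\delta)\,\oplus\,B^\vee(-\delta-n). \]
The module $B$ is reflexive of rank $N-(n+1)^2$. Hence $\Syz^\vee$ is the sum of a free module and $B(\delta+n)$, and \eqref{koszul} gives its minimal resolution. Moreover, $\Syz$ is locally free at a form $F$ if and only if
\[ \dim\big(\C[x_0,\dots,x_n]/(F_{x_0},\dots,F_{x_n})\big)_e=N-(n+1)^2. \]
\end{Theorem}
The last statement applies to every $F$, whether or not its singularities are isolated.

\begin{proof}
The sheaf $L|_Z$ has a Koszul resolution on $W\times X$, whose terms are the bundles \eqref{terms} tensored with $R(-p)$. Its subcomplex $p\le1$ has only $H^0$, and the quotient $p\ge2$ has only $H^n$. We obtain a triangle $\cC'\to\cC\to\cC''$. Here
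\[ \cC'=[\,\mathfrak{gl}_{n+1}\otimes R(-1)\to W\otimes R\,],\qquad u\mapsto u\cdot\F, \]
lies in cohomological degrees $-1$ and $0$. By Serre duality, $\cC''$ is the complex $\bK^\vee(-n-1)$, with $\bK_j^\vee$ in degree $j-1$.

Since $\cC''$ is a bounded complex of free modules, the connecting morphism is a map of complexes. It can be made equivariant by averaging. Its only possible component is a map $\vartheta:\bK_0^\vee(-n-1)\to W\otimes R$. This plays the part of the Morley form in \cite{DC,Jou}, but we need no formula for it. Thus $\cC$ is represented by a complex that begins, in degrees $-1$ and $0$, with
\[\begin{aligned}
\mathfrak{gl}_{n+1}\otimes R(-1)\oplus\bK_0^\vee(-n-1)&\longrightarrow W\otimes R\oplus\bK_1^\vee(-n-1),\\
(u,v)&\longmapsto(u\cdot\F+\vartheta(v),\ \kappa(v)),
\end{aligned}\]
where $\kappa$ is the transpose of $\bK_1\to\bK_0$, up to sign. This map is injective because $H^{-1}(\cC)=0$. By Lemma \ref{lem.E}(1), $\Theta$ consists of those elements of $W\otimes R$ that lie in its image. Since $\ker\kappa=B^\vee(-n-1)$, we get
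\[ \Theta\simeq\mathfrak{gl}_{n+1}\otimes R(-1)\oplus B^\vee(-n-1). \]
With \eqref{euler}, this gives the isomorphism and the rank.

Up to twist, the triangle also gives
\[ \Ext^1(B,R)\simeq E,\qquad \Ext^i(B,R)\simeq H^{i-1}(Z,L)\quad(i\ge2). \]
The first module has codimension at least $3$. The second is supported where $\dim Z_F\ge i-1$, so it has codimension at least $2i$ by Lemma \ref{lem.fibres}(3). Hence $\codim\Ext^i(B,R)\ge i+2$ for all $i\ge1$. This is the criterion for $B$ to be reflexive \cite[Proposition 1.1.10]{HL}.

It follows that $B^\vee$ is locally free at $F$ if and only if $B$ is. This happens exactly when the dimension of the fibre of $B$ at $F$ equals its rank.
\end{proof}

\subsection{}
The first imperfect cases are those with $(n-1)(d-2)=3$.

\begin{Corollary}
Let $(n,d)=(2,5)$ or $(4,3)$. The minimal resolution of $\Syz$ has the term
\[ \wedge^{n+2+j}S_{d-1}^*\otimes S_j^*\otimes R(-\delta-2n-1-j) \]
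in homological degree $j$, for $0\le j\le13-n$, together with $\mathfrak{sl}_{n+1}\otimes R(-\delta)$ in degree $0$. In particular $\pd(R/J)$ is $13$ and $11$ respectively.
\end{Corollary}
\begin{proof}
Here $e=d-1$ and $\dim S_{d-1}=15$. The module $B^\vee$ is the kernel of the map $S_{d-1}^*\otimes R\to V\otimes R(1)$. This map drops rank exactly at those $F$ whose partial derivatives are linearly dependent, that is, at cones. The cones have codimension $15-n$, which is the largest possible for a matrix of size $(n+1)\times15$. So the Buchsbaum--Rim complex of the map is exact \cite[Theorem A2.10]{Eis}. It is minimal, and its terms give those stated.
\end{proof}

\section{The depth of $R/J$}\label{sec.depth}

Fix $n\ge2$ and let $d$ be large. All implied constants depend only on $n$. By Lemma \ref{lem.E}(3), a small component of $\Supp E$ forces $R/J$ to have small depth. We construct a form $F\in\Supp E$ at which this support has small tangent cone.

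\subsection{}
Let $W_a$ be the space of polynomials of degree at most $a$ on $\C^n$, and let $N_a=\dim W_a$. We identify $W$ with $W_d$. Write $\gm_p$ for the maximal ideal of a point $p$. The next lemma is a variant of the classical argument with generalised Wronskians.

\begin{Lemma}\label{lem.interp}
Let $s\le a$, let $U\subseteq W_a$ be a subspace, and let $Y_1,\dots,Y_t$ be subschemes of $V(\gm_0^{s+1})$. If
\[ \codim U+\sum_i\operatorname{length}Y_i\le N_{a-s}, \]
then general translates of the $Y_i$ impose independent conditions on $U$.
\end{Lemma}
\begin{proof}
By induction on $t$, it suffices to show that $U\to\O_p/\gm_p^{s+1}$ is surjective for general $p$ whenever $\codim U<N_{a-s}$. Suppose it is not. Then $U$ is annihilated by a nonzero differential operator $\cD$ with polynomial coefficients, of some order $s'\le s$. Let $\sigma$ be its principal symbol. Choose an affine function $\lambda$ such that $\sigma(x,d\lambda)$ is not identically zero on the hyperplane $\{\lambda=0\}$.

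By a dimension count, $U$ meets $\lambda^sW_{a-s}$ nontrivially. So it contains some $\lambda^jH$ with $j\ge s$ and $\lambda\nmid H$. But
\[ \cD(\lambda^jH)\equiv\frac{j!}{(j-s')!}\,\sigma(x,d\lambda)\,\lambda^{j-s'}H\not\equiv0\pmod{\lambda^{j-s'+1}}, \]
a contradiction.
\end{proof}

\subsection{The form $F$}
For a constant $\gamma$ to be chosen, put
\[ k=\lfloor\sqrt d\rfloor,\quad s=nk,\quad \mu=(k-1)^n,\quad m=\lceil\gamma\,d^{1-\frac1{2n}}\rceil,\quad t=\Big\lfloor\frac{N_{d-1-s}-N_{m-1}}{k^n}\Big\rfloor. \]
Each of $N-N_{d-1-s}$, $t(k^n-\mu)$ and $k^n$ is $O(d^{n-1/2})$, with constants independent of $\gamma$. So $t\mu\ge N-N_{m-1}-\gamma_0d^{n-1/2}$ for some $\gamma_0=\gamma_0(n)$. Since $N_{m-1}\ge\gamma^nd^{n-1/2}/n!$, we can fix $\gamma=\gamma(n)$ so that
\begin{equation}\label{count}
N-t\mu<\tfrac43N_{m-1}=O(d^{n-1/2}).
\end{equation}
For large $d$ we also have $nm\le d$.

Let $p_0=0$, and let $p_1,\dots,p_t\in\C^n$ be general. We shall apply Lemma \ref{lem.interp} to finitely many sets of data, and we take the points general for all of them. At $p_i$ we use the coordinates $y=x-p_i$.

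Let $Y$ be the union of $V(\gm_0^m)$ and the schemes $V(y_1^k,\dots,y_n^k)$ at $p_1,\dots,p_t$. By Lemma \ref{lem.interp}, $Y$ imposes independent conditions on $W_{d-1}$. So the sheaf $\mathcal I_Y$ on $\P^n$ is $d$-regular, and $\mathcal I_Y(d)$ is globally generated. Let $F$ be a general section of it. By Bertini's theorem, the hypersurface $\{F=0\}\subset\P^n$ is smooth away from the $p_i$. Let $\cM_i$ be the Milnor algebra of $F$ at $p_i$.

For $i\ge1$ we have $F=\sum_l u_ly_l^k$ near $p_i$, where the $u_l$ are units. In the analytic coordinates $z_l=u_l^{1/k}y_l$ this reads $F=\sum_l z_l^k$. Hence
\[ \cM_i=\O_{p_i}/(z_1^{k-1},\dots,z_n^{k-1})=\O_{p_i}/(y_1^{k-1},\dots,y_n^{k-1}). \]
This algebra has dimension $\mu$, and $F$ is zero in it. The map $W\to\bigoplus_{i\ge1}\cM_i$ is surjective.

At $p_0$ there is an ordinary $m$-fold point. So $\dim\cM_0=(m-1)^n$, and $\gm_0^{nm}$ annihilates $\cM_0$. In particular $W\to\cM_0$ is surjective. The ideal of $Z_F$ at $p_0$ is generated by $n+1$ elements of $\gm_0^{m-1}$. Working modulo $\gm_0^{m-1+j}$, with $j=\lfloor m/2\rfloor$, we see that its colength is at least
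\[ N_{m+j-2}-(n+1)N_{j-1}\ \sim\ \frac{3^n-n-1}{2^n}\,N_{m-1}. \]
Since $n\ge2$, the fraction is at least $3/2$. By \eqref{count}, the length of $Z_F$ exceeds $N$. So $F\in\Supp E$ by Lemma \ref{lem.E}(2).

\subsection{}
Let $\mathcal R$ be the space of linear functionals $\phi=(\phi_0,\dots,\phi_t)$ on $\bigoplus_{i\ge0}\cM_i$ that vanish on the image of $W$. Since $W$ surjects onto $\bigoplus_{i\ge1}\cM_i$, we have $\dim\mathcal R\le m^n$. Write $\rk\phi_i$ for the rank of the bilinear form $(g,h)\mapsto\phi_i(gh)$ on $\cM_i$.

\begin{Lemma}\label{lem.rank}
Every nonzero $\phi\in\mathcal R$ satisfies
\[ \sum_{i\ge1}\rk\phi_i\ge t\mu-n^2mN^{1-1/n}. \]
\end{Lemma}
\begin{proof}
Let $i\ge1$. If $\phi_i\ne0$, let $y^\alpha$ be the largest monomial, in the degree-lexicographic order, on which $\phi_i$ does not vanish, and put $j_i=n(k-2)-|\alpha|$. The functionals $\phi_i(y^\beta\,\cdot\,)$, for $y^\beta$ dividing $y^\alpha$, have distinct largest monomials $y^{\alpha-\beta}$. So $\rk\phi_i\ge\prod_l(\alpha_l+1)$, which gives
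\begin{equation}\label{rankbound}
\rk\phi_i\ge\mu-j_ik^{n-1}.
\end{equation}
If $\phi_i=0$, put $j_i=n(k-2)+1$. Then \eqref{rankbound} still holds.

Let $Y_i\subseteq\operatorname{Spec}\cM_i$ be defined by the monomials of degree greater than $n(k-2)-j_i$. Then $\phi_i$ factors through $\O(Y_i)$. The number of basis monomials removed is the number of $\beta\in\{0,\dots,k-2\}^n$ with $|\beta|<j_i$. This is at least $(j_i/n)^n$.

Let $U=W\cap\gm_0^{nm}$, which has codimension at most $(nm)^n$. The functional $(\phi_i)_{i\ge1}$ vanishes on $U$, and it is nonzero because $W\to\cM_0$ is surjective. So the $Y_i$ do not impose independent conditions on $U$. They are general translates of monomial schemes, for which there are finitely many possibilities. By Lemma \ref{lem.interp},
\[ (nm)^n+t\mu-\sum_i(j_i/n)^n>N_{d-s}\ge t\mu. \]
Thus $\sum j_i^n<(n^2m)^n$, and H\"older's inequality gives $\sum j_i\le n^2m\,t^{1-1/n}$. Now sum \eqref{rankbound} over $i$, and use $tk^n\le N$.
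\end{proof}

Near $p_i$, for $i\ge1$, define the operator
\[ \cD_i=1-\frac1k\sum_l z_l\frac{\partial}{\partial z_l}. \]
It annihilates $F$. It acts diagonally on $\cM_i$, where its kernel is spanned by the monomials in $z$ of degree $k$. This kernel has dimension at most $k^{n-1}$.

\begin{Lemma}\label{lem.cone}
Let $G$ lie in the tangent cone to $\Supp E$ at $F$. Then there is a nonzero $\phi\in\mathcal R$ such that $\phi_i(h\,\cD_iG)=0$ for all $i\ge1$ and all $h\in\cM_i$.
\end{Lemma}
\begin{proof}
Choose $F_\nu=F+\lambda_\nu G_\nu\in\Supp E$ with $0\ne\lambda_\nu\to0$ and $G_\nu\to G$. For $F'$ near $F$, let $\cM_i(F')$ be the sum of the Milnor algebras of $F'$ at its critical points in a small ball around $p_i$. The relative critical scheme is a complete intersection, finite and hence flat over a neighbourhood of $F$. So the $\cM_i(F')$ form a holomorphic vector bundle of algebras.

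All singular points of $\{F'=0\}$ lie in these balls, so $\O(Z_{F'})=\bigoplus_i\cM_i(F')/(F')$. By Lemma \ref{lem.E}(2), there is a functional $\phi^\nu$ of norm one on $\bigoplus_i\cM_i(F_\nu)$ that vanishes on $W$ and on the ideal generated by $F_\nu$. For $i\ge 1$, we have in $\cM_i(F_\nu)$
\[ F_\nu=\cD_iF_\nu=\lambda_\nu\,\cD_iG_\nu. \]
So $\phi_i^\nu$ vanishes on all multiples of $\cD_iG_\nu$. Any limit point of the $\phi^\nu$ has the required property.
\end{proof}

\subsection{}
Fix a nonzero $\phi\in\mathcal R$. Since $W\to\bigoplus_{i\ge1}\cM_i$ is surjective, the conditions of Lemma \ref{lem.cone} define a linear subspace of $W$ of codimension at least $\sum_{i\ge1}(\rk\phi_i-k^{n-1})$. Now let $\phi$ vary. By Lemma \ref{lem.rank} and \eqref{count}, the tangent cone has dimension at most
\[ m^n+(N-t\mu)+n^2mN^{1-1/n}+tk^{n-1}=O\big(d^{\,n-\frac1{2n}}\big). \]
The same bound holds for each component of $\Supp E$ through $F$. By Lemma \ref{lem.E}(3), such a component is defined by an associated prime $\gp$ of $R/J$, and $\operatorname{depth}R/J\le\dim R/\gp$. The Auslander--Buchsbaum formula now yields our last result.

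\begin{Theorem}\label{thm.depth}
For each $n\ge2$ there is a constant $C_n$ with the following property. For all large $d$, the ideal $J$ has an associated prime $\gp$ with $\dim R/\gp\le C_n\,d^{\,n-1/(2n)}$. Consequently
\[ N-C_n\,d^{\,n-\frac1{2n}}\le\pd_R\,(R/J)\le N, \]
and $\pd_R(R/J)/N\to1$ as $d\to\infty$.\qed
\end{Theorem}

\end{document}
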